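\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}

\title{Tiling hypercubes with four snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We partition every hypercube $Q_d$ with $d\ge4$ into four translates of one induced cycle, and into four translates of one induced path. For $d\ge5$, four is the least possible number. Erd\H{o}s asked whether boundedly many induced cycles can cover every hypercube, and Wojciechowski showed in 1994 that sixteen translates of one cycle suffice. Our result gives the best constant in his theorem. It leaves three and four as the only candidates when the cycles may have different lengths, and it determines every length for which the cube splits into equal snakes or coils. We describe two small ingredients, combine them across the layers of a large cube, and prove that the result is connected. The construction is explicit and can be checked by hand.
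\end{abstract}

\section{The covering problem and earlier work}

The hypercube $Q_d$ is the graph on $\F^d$ in which two strings are adjacent when they differ in one position. A \emph{snake} is a set of vertices that induces a path, and a \emph{coil} is a set that induces a cycle. Throughout, the size of either is its number of vertices.

A set $S$ \emph{tiles} $Q_d$ with a subgroup $H\le\F^d$ if it contains exactly one vertex from each coset of $H$. The translates $S+h$, for $h\in H$, then partition the cube. For example, the snake $000,100,110,111$ tiles $Q_3$ with $H=\{000,101\}$.

Evdokimov proved that a snake can occupy a fixed positive fraction of the cube \cite{Evd}. Abbott and Katchalski reached the fraction $77/256$ \cite{AK}, and Taylor recently reached $17/48$ by a computer search \cite{Taylor}. Erd\H{o}s asked for a stronger property: can a bounded number of coils cover the whole cube, and can they be disjoint (see \cite{Woj})? Wojciechowski answered both questions by constructing a coil that tiles $Q_d$ with a subgroup of order at most sixteen \cite{Woj}. His theorem leaves $4$, $8$ and $16$ as the possible values of the best uniform order.

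The corresponding parameter for paths is the induced path number of Chartrand et al.\ \cite{Char}, which Alsardary bounded by sixteen for hypercubes \cite{Als}. Van Zanten and Haryanto obtained smaller covers in a limited range of dimensions \cite{ZH}. Gruslys and Letzter studied near-partitions into induced copies of a fixed graph \cite{GL}. To our knowledge, sixteen has remained the best bound valid in all dimensions, for both snakes and coils.

Several of our ideas have precedents. Visiting layers in Gray order, and colouring the joins to avoid chords, is due to Evdokimov and Glagolev \cite{Evd,GE}. Taylor gives a self-contained version with five colours \cite{Taylor}. The use of cosets is Wojciechowski's, and our inner cube uses the standard syndrome of an extended Hamming code. The new step is a Gray code whose two alternating matchings each need only four colours. The inner cube then turns such a code into a tile with no vertex wasted.

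\section{The new partitions}

Call a coil \emph{symmetric} if its second half changes the same coordinates, in the same order, as its first half.

\begin{theorem}\label{thm:main}
For every integer $d\ge4$, there is a symmetric coil that tiles $Q_d$ with a subgroup of order four. There is also a snake that tiles $Q_d$ with a subgroup of order four. For $d\ge5$, no two snakes or coils cover $Q_d$.
\end{theorem}

A subgroup cannot have order three, so both tilings are optimal for $d\ge5$. Table~\ref{tab:bounds} compares the theorem with the earlier bounds.

\begin{table}[H]
\centering\small
\begin{tabular}{lcc}
\toprule
Least number of & Earlier upper bound & Value for every $d\ge5$\\
\midrule
translates of a coil tiling $Q_d$ & $16$ \cite{Woj} & $4$\\
translates of a snake tiling $Q_d$ & & $4$\\
coils covering or partitioning $Q_d$ & $16$ \cite{Woj} & $3$ or $4$\\
snakes covering or partitioning $Q_d$ & $16$ \cite{Als} & $3$ or $4$\\
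\bottomrule
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:main}.}\label{tab:bounds}
\end{table}

The theorem also settles partitions into equal pieces, whether or not the pieces are translates.

\begin{corollary}\label{cor:equal}
Let $d\ge5$. The cube $Q_d$ can be partitioned into snakes of size $s$ if and only if $s$ divides $2^{d-2}$. It can be partitioned into coils of size $s$ if and only if $s$ divides $2^{d-2}$ and $s\ge4$.
\end{corollary}

\begin{proof}
The number of pieces divides $2^d$ and is at least three, so it is a multiple of four. A coil has at least four vertices. This proves necessity. For $s=2^j\ge4$, split $Q_d$ into copies of $Q_{j+2}$ and apply the theorem to each. Snakes of size one or two are single vertices or edges, and these clearly partition the cube.
\end{proof}

\begin{corollary}\label{cor:gray}
For every $d\ge6$, some Hamiltonian cycle of $Q_d$ can be cut into four arcs of $2^{d-2}$ vertices, each of which is a snake.
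\end{corollary}

Sections 3 and 4 construct the tiles for $d\ge6$. Appendix~\ref{app:small} treats $d=4,5$, Appendix~\ref{app:two} excludes covers by two sets, and Appendix~\ref{app:gray} proves Corollary~\ref{cor:gray}.

\section{The two finite ingredients}

Let $L=\F^2$. We call its four elements \emph{labels}.

\subsection{The inner cube}

Index the four coordinates of $Q_4$ by $L$. Write $e_\ell$ for the unit vectors and $\one$ for the all-ones vector. A vertex $v$ is \emph{even} or \emph{odd} according to its number of ones, and its \emph{syndrome} is
\[
\sigma(v)=\sum_{\ell:\,v_\ell=1}\ell\ \in L.
\]
We use three facts.
\begin{enumerate}
\item[(F1)] We have $\sigma(v+e_\ell)=\sigma(v)+\ell$. Thus the four neighbours of a vertex have the four different syndromes.
\item[(F2)] Exactly two vertices have a given parity and syndrome, and they differ by $\one$. Indeed, the linear map recording parity and syndrome is onto by (F1), and $\one$ lies in its kernel.
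\item[(F3)] For $c\in L$, let $H_c$ consist of the even vertices with $v_c=0$. This subgroup has order four and does not contain $\one$. By (F2), $\sigma$ maps it bijectively onto $L$.
\end{enumerate}

\subsection{A labelled Gray code}

Call $f:Q_n\to L$ a \emph{matching labelling} if every vertex has exactly one neighbour with its own label. The edges whose ends have equal labels form a perfect matching $M(f)$. Permuting the four labels does not change $M(f)$.

Write the vertices of $Q_n$ as $y=y_0y_1\cdots y_{n-1}$. The reflected Gray cycle in $Q_4$ is
\[
\begin{gathered}
0000,\ 1000,\ 1100,\ 0100,\ 0110,\ 1110,\ 1010,\ 0010,\\
0011,\ 1011,\ 1111,\ 0111,\ 0101,\ 1101,\ 1001,\ 0001.
\end{gathered}
\]
Alternate edges change $y_0$. Table~\ref{tab:labels} labels the remaining edges, here and in the two smaller reflected cycles. A star marks the coordinate that an edge changes.

\begin{table}[H]
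\centering\small
\begin{tabular}{cccc}
\toprule
Label & $n=2$ & $n=3$ & $n=4$\\
\midrule
$(0,0)$ & $0{*}$ & $00{*}$ & $000{*}$ and $1{*}10$\\
$(0,1)$ & $1{*}$ & $1{*}0$ & $1{*}00$ and $01{*}1$\\
$(1,0)$ & & $01{*}$ & $01{*}0$ and $1{*}11$\\
$(1,1)$ & & $1{*}1$ & $001{*}$ and $1{*}01$\\
\bottomrule
\end{tabular}
\caption{The labellings $f_2,f_3,f_4$. Both ends of each listed edge receive its label.}\label{tab:labels}
\end{table}

Two edges with the same label disagree in two unstarred positions, so no cube edge runs between them. Hence $f_2,f_3,f_4$ are matching labellings. In each case, $M(f_n)$ and the edges changing $y_0$ together form a Hamiltonian cycle.

\section{Building the tiles in higher dimensions}

Let $d=4+n$ with $n\ge2$, and write a vertex of $Q_d$ as $(v,y)$ with $v\in Q_4$ and $y\in Q_n$. The sixteen vertices with a given $y$ form a \emph{layer}. An edge is \emph{inner} if it changes $v$ and \emph{outer} if it changes $y$. Vectors of $Q_4$ act on $Q_d$ by translating $v$.

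\subsection{Joining the layers}

Take two matching labellings $f,g$ of $Q_n$. The first controls the even inner vertices and the second controls the odd ones:
\begin{equation}\label{eq:S}
S=\{(v,y): v\text{ even},\ \sigma(v)=f(y)\}\ \cup\ \{(v,y): v\text{ odd},\ \sigma(v)=g(y)\}.
\end{equation}

\begin{lemma}\label{lem:join}
The set $S$ tiles $Q_d$ with each subgroup $H_c$. Every $(v,y)\in S$ has exactly two neighbours in $S$:
\begin{enumerate}
\item the inner neighbour $(v+e_{f(y)+g(y)},\,y)$;
\item the outer neighbour $(v,y')$, where $yy'\in M(f)$ if $v$ is even, and $yy'\in M(g)$ if $v$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $h\in H_c$ to an inner vertex preserves its parity and adds $\sigma(h)$ to its syndrome. By (F3), exactly one such translate of any vertex lies in $S$. This is the tiling property.

Now let $(v,y)\in S$. The step from $v$ to $v+e_\ell$ changes parity. It therefore stays in $S$ exactly when it changes the syndrome from $f(y)$ to $g(y)$, or conversely. By (F1), this happens only for $\ell=f(y)+g(y)$.

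An outer step from $y$ to $y'$ keeps $v$. For even $v$, it stays in $S$ exactly when $f(y')=f(y)$, which means $yy'\in M(f)$. For odd $v$, the same holds with $g$.
\end{proof}

So $S$ induces a union of cycles, and it remains to make it connected. We call $(f,g)$ a \emph{Gray pair} if $M(f)$ and $M(g)$ are disjoint and together form a Hamiltonian cycle of $Q_n$.

We also reserve a place for two final adjustments. An edge $pp'\in M(g)$ is \emph{quiet} if all the other neighbours of $p$ and $p'$ carry one common $g$-label. Two of the four labels are then absent from $p$, $p'$ and all their neighbours.

\subsection{Where to splice the copies}

A Hamiltonian cycle can be doubled by taking two parallel copies, deleting the same edge from both, and joining the exposed ends. We shall do this once for each new dimension. Each splice is copied into all later dimensions, so we need to keep these copies away from subsequent splices.

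Define binary words $w_3,w_4,w_5,\ldots$, where $w_j$ has length $j$, by
\begin{equation}\label{eq:words}
\begin{aligned}
w_{4t+3}&=1^{4t}\,000, & w_{4t+4}&=1^{4t}\,1100,\\
w_{4t+5}&=1^{4t}\,10100, & w_{4t+6}&=1^{4t}\,011000\qquad(t\ge0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:words}
If $3\le i<j$, then $w_i$ differs in at least two positions from the first $i$ symbols of $w_j$.
\end{lemma}

\begin{proof}
Let $w_i$ have parameter $t$ in \eqref{eq:words}. If $w_j$ has the same parameter, compare positions $4t+1,4t+2,4t+3$. The two words show different members of $000,110,101,011$, and any two of these differ twice.

Otherwise $w_j$ begins with $4t+4$ ones. Each of the four possibilities for $w_i$ has at least two zeros in positions up to $4t+4$.
\end{proof}

\subsection{Why four labels are enough}

\begin{lemma}\label{lem:pair}
For every $n\ge2$, the cube $Q_n$ has a Gray pair with a quiet edge.
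\end{lemma}

\begin{proof}
\textbf{The first labelling.} For $n\le4$, take $f=f_n$. For $n>4$, put
\[
f(y)=f_4(y_0y_1y_2y_3)+(0,\ y_4+\cdots+y_{n-1}).
\]
Changing a coordinate with index at least four always changes the label. So $f$ is a matching labelling, and $M(f)$ consists of parallel copies of $M(f_4)$.

\textbf{The second labelling.} For $3\le j\le n-2$, define the \emph{cell}
\[
K_j=\{y\in Q_n:\ y_1\cdots y_j=w_j\}.
\]
There are no cells when $n\le4$. By Lemma~\ref{lem:words}, different cells are disjoint and no edge joins them. Let $|y|$ be the sum in $\F$ of all coordinates of $y$, and put
\[
g(y)=\begin{cases}
(1,\ |y|+y_{j+1})&\text{if }y\in K_j,\\
(0,\ |y|+y_0)&\text{if }y\text{ lies in no cell}.
\end{cases}
\]
An edge of $Q_n$ has one of three types.
\begin{enumerate}
\item Exactly one end lies in a cell. The first entries of the two labels then differ.
\item Both ends lie in cells, necessarily in the same cell $K_j$. Their labels agree exactly when the edge changes $y_{j+1}$.
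\item Neither end lies in a cell. Their labels agree exactly when the edge changes $y_0$.
\end{enumerate}
Changing $y_{j+1}$ preserves membership of $K_j$, and changing $y_0$ preserves membership of every cell. Thus $g$ is a matching labelling. Its matching changes $y_{j+1}$ inside $K_j$ and changes $y_0$ elsewhere. Since $M(f)$ changes only $y_1,y_2,y_3$, the two matchings are disjoint.

\textbf{The quiet edge.} For $n\ge4$, take the edge with ends $0w_{n-1}$ and $1w_{n-1}$. Lemma~\ref{lem:words} shows that these vertices and all their neighbours lie outside the cells. The edge therefore belongs to $M(g)$. Every other neighbour of its ends has the label obtained from theirs by adding $(0,1)$, so the edge is quiet. For $n=2,3$, any edge changing $y_0$ is quiet for the same reason.

\textbf{The Hamiltonian cycle.} For $n\le4$, the union of the matchings is the reflected Gray cycle. Suppose that it is a Hamiltonian cycle for some $n\ge4$, and add the coordinate $y_n$.

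The old cells are doubled. The only new cell is $K_{n-1}$, the square formed by the two copies of the quiet edge. Outside this square, both matchings are copies of the old ones. Inside it, $M(g)$ loses the two copies of the quiet edge and gains the two edges changing $y_n$. This splices the two copies of the old cycle into one Hamiltonian cycle of $Q_{n+1}$.
\end{proof}

\subsection{Counting the laps}

By (F2), each layer contains four vertices of $S$. They form two inner edges, which differ by $\one$. A walk along $S$ may therefore need two laps of the Gray code to reach every vertex. Whether it does so depends on the parity of
\[
N=\#\{y\in Q_n:f(y)=g(y)\}.
\]

\begin{lemma}\label{lem:laps}
If $(f,g)$ is a Gray pair and $N$ is odd, then $S$ is a symmetric coil.
\end{lemma}

\begin{proof}
Start at $(v,y)\in S$ with $v$ even, and take inner and outer edges alternately, beginning with an inner edge. By Lemma~\ref{lem:join}, the outer steps alternate between $M(g)$ and $M(f)$. They therefore follow the Hamiltonian cycle of $Q_n$.

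After $2^{n+1}$ steps, the walk has used one inner edge in every layer. It is then at $(v',y)\in S$, where $v'$ is even and
\[
v+v'=\sum_{z\in Q_n}e_{f(z)+g(z)}.
\]
Both $v$ and $v'$ are even with syndrome $f(y)$, so (F2) gives $v+v'\in\{0,\one\}$. The coordinate of this sum indexed by $(0,0)$ equals $N$ modulo two. Hence $v'=v+\one$.

Translation by $\one$ preserves $S$, so the second lap is the translate of the first. It repeats the same coordinate changes and uses the other inner edge in every layer. The two laps thus form one cycle through all of $S$. Lemma~\ref{lem:join} shows that there are no further edges.
\end{proof}

\begin{lemma}\label{lem:odd}
The Gray pair in Lemma~\ref{lem:pair} can be chosen to have $N$ odd, while retaining a quiet edge.
\end{lemma}

\begin{proof}
Let $pp'$ be quiet. Write $\alpha=g(p)=g(p')$, let $\beta$ be the common $g$-label of the other neighbours, and choose a third label $\gamma$.

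Since $pp'\notin M(f)$, we have $f(p)\ne f(p')$. Permute the labels of $f$ so that $f(p)=\alpha$ and $f(p')=\beta$. If $N$ is now odd, we are done.

Otherwise change $g(p)$ and $g(p')$ to $\gamma$. This preserves $M(g)$ and leaves the edge quiet. It removes the agreement at $p$, while $p'$ is a disagreement both before and after the change. So $N$ decreases by exactly one.
\end{proof}

Lemmas~\ref{lem:join}--\ref{lem:odd} give the coil in Theorem~\ref{thm:main} for every $d\ge6$.

For example, when $d=6$ we obtain $f(y)=(0,y_0)$, with $g(y)=(1,0)$ for $y_1=0$ and $g(y)=(0,1)$ for $y_1=1$. The layers $00,10,11,01$ use four different inner directions. Numbering these $1,2,3,4$ and the outer directions $5,6$, the coil changes coordinates in the order
\[
1,5,2,6,3,5,4,6,\quad 1,5,2,6,3,5,4,6.
\]

\subsection{Opening the coil into a snake}\label{sec:open}

Deleting a vertex would turn the coil into a snake but would destroy the tiling. We instead move one vertex within its coset.

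Keep the pair from Lemma~\ref{lem:odd} and its quiet edge $pp'$. Choose $(v,p)\in S$ with $v$ odd. Its two neighbours on the coil are $(v,p')$ and $(u,p)$, where
\[
u=v+e_\ell,\qquad \ell=f(p)+g(p).
\]
Let $s_1,s_2$ be the two $g$-labels absent from $p$, $p'$ and their neighbours. For $k=1,2$, put
\[
\ell_k=f(p)+s_k,\qquad v_k=u+e_{\ell_k},\qquad
P_k=\bigl(S\setminus\{(v,p)\}\bigr)\cup\{(v_k,p)\}.
\]
The labels $\ell,\ell_1,\ell_2$ are distinct. Let $c$ be the remaining label.

\begin{lemma}\label{lem:open}
Each $P_k$ is a snake with ends $(v,p')$ and $(v_k,p)$, and it tiles $Q_d$ with $H_c$.
\end{lemma}

\begin{proof}
Deleting $(v,p)$ leaves an induced path from $(v,p')$ to $(u,p)$. The vertex $v_k$ is odd and has syndrome $s_k$. Since $g$ does not take this value at $p$ or at any neighbour of $p$, neither $(v_k,p)$ nor any of its outer neighbours lies in $S$.

The even inner vertices used in layer $p$ are $u$ and $u+\one$. Their distances from $v_k$ are one and three. So the new vertex is adjacent only to $(u,p)$, and it extends the path without a chord.

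Finally, $v+v_k=e_\ell+e_{\ell_k}\in H_c$. The deleted and inserted vertices lie in the same coset, so the tiling property is preserved.
\end{proof}

This gives the snake in Theorem~\ref{thm:main} for every $d\ge6$.

\section{Hand checks and what remains open}

The only finite data in the construction are Table~\ref{tab:labels}, the four word patterns in \eqref{eq:words}, and the small examples in Appendix~\ref{app:small}. None requires a computer. The exclusion of two-set covers uses Huang's theorem and the published maximum snake lengths in dimensions five to eight.

We have not decided whether three snakes or coils can cover every large cube. Size alone does not rule this out, since Taylor's fraction $17/48$ exceeds $1/3$. By Corollary~\ref{cor:equal}, the three pieces of such a partition would have to be unequal, so a construction by translates cannot supply them.

Our tiles occupy one quarter of the cube. They do not improve the lower bound for the longest snake, whose asymptotic size remains unknown.

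\section*{Appendices}
\appendix

\section{Dimensions four and five}\label{app:small}

Suppose that a linear surjection $\pi:\F^d\to\F^{d-2}$ maps a set bijectively onto $\F^{d-2}$. That set then tiles $Q_d$ with $\ker\pi$, which has order four.

For $d=4$, take $\pi(x)=(x_1+x_3,\ x_2+x_4)$ and use
\[
\begin{array}{ll}
\text{coil:}&0000,\ 1000,\ 1100,\ 0100;\\
\text{snake:}&0000,\ 1000,\ 1100,\ 1110.
\end{array}
\]
Both map to $00,10,11,01$.

For $d=5$, take $\pi(x)=(x_1+x_3,\ x_2+x_5,\ x_4)$ and use
\[
\begin{array}{ll}
\text{coil:}&00000,\ 10000,\ 11000,\ 11100,\ 11110,\ 01110,\ 00110,\ 00010;\\
\text{snake:}&00000,\ 10000,\ 11000,\ 11100,\ 11110,\ 01110,\ 01111,\ 01011.
\end{array}
\]
Both map to $000,100,110,010,011,111,101,001$.

Direct comparison shows that none of these four lists has a chord. The coils change coordinates in the orders $1,2,1,2$ and $1,2,3,4,1,2,3,4$, so both are symmetric.

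\section{Two sets do not suffice}\label{app:two}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
For $d=5,6,7,8$, the longest snakes have $13,26,50,98$ edges respectively \cite{OP,Orland}. Deleting a vertex from a coil leaves a snake. So a snake or coil in these dimensions has at most $15,28,52,100$ vertices respectively, which is less than half the cube.

Now let $d\ge9$, and suppose that two snakes or coils $A,B$ cover $Q_d$. Huang proved that any set of more than $2^{d-1}$ vertices induces a vertex of degree at least $\sqrt d$ \cite{Huang}. Hence $A$ and $B$ are disjoint, and each has exactly $2^{d-1}$ vertices.

Let $E_i$ be the set of edges in direction $i$ that lie within $A$ or within $B$. It is nonempty: otherwise the connected set $A$ would lie in a facet and fill it, giving degree $d-1$.

Take an edge $xx'\in E_i$. Each end has at most one further neighbour in its own set. Thus, for all but at most two directions $j\ne i$, changing coordinate $j$ sends both ends into the other set. The resulting parallel edge again lies in $E_i$. Regarded as a set of vertices of $Q_{d-1}$, the set $E_i$ therefore induces minimum degree at least $d-3$.

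A nonempty subgraph of a cube with minimum degree at least $r$ has at least $2^r$ vertices. This follows by induction on $r$, splitting along the direction of one of its edges. So $|E_i|\ge2^{d-3}$ for every $i$. Since $A$ and $B$ together have at most $2^d$ edges, we get $d\,2^{d-3}\le2^d$. This contradicts $d\ge9$.
\end{proof}

\section{A Gray code made of four snakes}\label{app:gray}

\begin{proof}[Proof of Corollary~\ref{cor:gray}]
Use the notation of Section~\ref{sec:open}, and put $h_k=v+v_k$ for $k=1,2$. These are distinct nonzero elements of $H_c$. List that subgroup cyclically as
\[
t_0=0,\qquad t_1=h_1,\qquad t_2=h_1+h_2,\qquad t_3=h_2,\qquad t_4=t_0.
\]
For $0\le i\le3$, let $T_i=P_1+t_i$ when $i$ is even, and $T_i=P_2+t_i$ when $i$ is odd. Each $T_i$ is a snake of size $2^{d-2}$ by Lemma~\ref{lem:open}.

The set $T_i$ is obtained from $S+t_i$ by deleting $(v+t_i,p)$ and inserting $(v+t_{i+1},p)$. The four sets $S+t_i$ partition $Q_d$, so the four sets $T_i$ do too.

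The snake $T_i$ runs from $(v+t_i,p')$ to $(v+t_{i+1},p)$. Its last vertex is adjacent to $(v+t_{i+1},p')$, which is the first vertex of the next snake. Traversing $T_0,T_1,T_2,T_3$ in order therefore gives a Hamiltonian cycle.
\end{proof}

\end{document}
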